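\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\NN}{\mathfrak{n}}
\newcommand{\IND}{\mathbf{1}}

\begin{document}

\title{A short proof of asymptotic freeness for tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonnin and Bordenave defined freeness for tensors and showed that Wigner tensors, Haar matrices and randomly rotated tensors are asymptotically free from deterministic tensors. We give a short and self-contained proof of these results. The invariant models are all covered by one second moment inequality, which follows from a maximum principle. It requires no Weingarten calculus, no a priori bound and no factorization property. Non-Gaussian entries are handled by one application of the Cauchy-Schwarz inequality.
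\end{abstract}

\section{Introduction}

Voiculescu \cite{V} showed that large matrices in generic relative position behave as free variables. Several extensions of this principle to random tensors have been proposed, for various invariance groups and scalings, see \cite{BB,KMW,CGL,NP,BL}. This note concerns the theory of Bonnin and Bordenave \cite{BB}, in which tensors of different orders may be contracted along arbitrary legs. Its purpose is to prove their asymptotic freeness theorems by elementary means. There are three ingredients:

\begin{enumerate}[-]
\item A maximum principle turns an exact loop identity into the chain of switches that appears in the definition of freeness.
\item The resulting bound, applied to two copies of a map, gives convergence in probability without any concentration estimate.
\item For Wigner tensors, the same doubling, through the Cauchy-Schwarz inequality, disposes of all cumulants of order three or more.
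\end{enumerate}

We first fix the notation and state the results. The definition of freeness is recalled in Section \ref{sec:def}.

\subsection{Distribution of tensors}

\paragraph{Tensors.} We write $[N]=\{1,\ldots,N\}$, and $(e_i)_{i\in[N]}$ for the canonical basis of $\dC^N$. A tensor of order $p\geq 1$ is an array $T=(T_i)_{i\in[N]^p}\in(\dC^N)^{\otimes p}$. For an $N\times N$ matrix $U$, we set $T\cdot U^{\#}=U^{\otimes p}T$, and we apply this notation elementwise to families. A {\em family} is a finite list of tensors, given for each $N$, whose length and orders do not depend on $N$. The dependence on $N$ is left implicit, and $\bar\cA$ is the entrywise conjugate of a family $\cA$.

\paragraph{Maps and trace invariants.} A {\em map} $\MM$ is a finite graph, with loops and multiple edges allowed, in which the half-edges at each vertex are ordered. It may have an ordered list of $q\geq 0$ unmatched half-edges, called its boundary. Its number of connected components is $\gamma(\MM)$. Label each vertex $v$ by a tensor $x_v$ whose order is the degree of $v$. Putting an index on each edge, multiplying the corresponding entries of the $x_v$ and summing over the indices gives a tensor $Z_\MM(x)$ of order $q$. If $q=0$, then $\MM$ is a {\em trace map}, and its value is
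$$
\MM(x)=N^{-\gamma(\MM)}Z_\MM(x).
$$
This value is the product of the values of the components. If $O$ is an orthogonal matrix, the relation $O^\intercal O=I_N$, used on each edge, gives
\begin{equation}\label{eq:equiv}
Z_\MM(x\cdot O^{\#})=Z_\MM(x)\cdot O^{\#}.
\end{equation}
In particular, trace maps are unchanged by a common rotation of their labels. A {\em trace hyper-map} and its value are defined in the same way, except that the half-edges are grouped into hyper-edges of any size at least two, each carrying one index.

\subsection{Asymptotic freeness}

\paragraph{Wigner tensors.} Let $X$ be a real symmetric tensor of order $p$ whose entries are centered and independent up to symmetry. With $i_\sigma=(i_{\sigma(1)},\ldots,i_{\sigma(p)})$, the variances chosen in \cite{BB} amount to
\begin{equation}\label{eq:cov}
\dE X_iX_j=\frac{1}{(p-1)!}\sum_{\sigma\in\mathrm S_p}\IND(j=i_\sigma).
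\end{equation}
We call $W=N^{-(p-1)/2}X$ a {\em Wigner tensor} if, in addition,
\begin{enumerate}
\item[(X1)] for every $k$, the moments $\dE|X_i|^k$ are bounded uniformly in $N$ and $i$.
\end{enumerate}

\paragraph{Assumptions on the deterministic tensors.} Throughout, $\cA_0$ is a deterministic family which is stable by conjugation. It will satisfy one of the following conditions, the second being the stronger.
\begin{enumerate}
\item[(A1)] Each trace map with labels in $\cA_0$ is $O(1)$ as $N\to\infty$.
\item[(A2)] Each trace hyper-map with labels in $\cA_0$ is $O(1)$ as $N\to\infty$.
\end{enumerate}

\paragraph{The main theorem.} The four parts of the next statement are Theorems 1 to 4 of \cite{BB}.

\begin{theorem}[Bonnin and Bordenave]\label{th:main}
Let $W$ be a Wigner tensor of order $p\geq1$ and let $U$ be Haar distributed on $\mathrm O(N)$ or on $\mathrm U(N)$. The following pairs of families are asymptotically free in probability:
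\begin{enumerate}[(i)]
\item $\cA_0$ and $\{W\}$, if (A1) holds and $W$ is Gaussian;
\item $\cA_0$ and $\{W\}$, if (A2) holds and $p\geq2$;
\item $\cA_0$ and $\{U,U^*\}$, if (A1) holds;
\item $\cA_1$ and $\cA_2\cdot U^{\#}$, if (A1) holds and $\cA_1,\cA_2\subset\cA_0$.
\end{enumerate}
\end{theorem}

The condition $p\geq2$ in (ii) is not written in \cite{BB}, but it is necessary: the statement is false for $p=1$, as an example in Subsection \ref{subsec:rk} shows. It is also assumed in \cite{BB} that the law of $X$ is invariant under permutations of $[N]$. We do not need this. We recover \cite[Corollary 1]{BB} as well.

\begin{corollary}\label{cor:wigner}
Independent Wigner tensors $W_1,\ldots,W_n$, of any orders $p_1,\ldots,p_n\geq 1$, are asymptotically free in probability.
\end{corollary}

\paragraph{Invariant families.} We call a random family $\cA$ {\em invariant} if $\cA\cdot O^{\#}$ has the law of $\cA$ for all $O\in\mathrm O(N)$. We call it {\em tight} if each trace map with labels in $\cA\cup\bar\cA$ is bounded in probability. For $\cA_0$, tightness is (A1). Parts (i), (iii) and (iv), including the unitary cases, are instances of one result.

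\begin{theorem}\label{th:inv}
Let $(\cA_c)_{c\in\cC}$ be finitely many independent tight families, all invariant with at most one exception. Then they are asymptotically free in probability, and their union is tight.
\end{theorem}

The proof in \cite{BB} for Haar matrices has four stages. Expected trace maps are first shown to be bounded, using the Weingarten asymptotics of \cite{CS} and a combinatorial induction on pairs of pairings. This allows one to pass to the limit in the Schwinger-Dyson equation. A second induction gives factorization over components, and hence concentration. Finally, the limiting equation is iterated. We keep only the Schwinger-Dyson equation at finite $N$, which we prove again in Lemma \ref{le:loop}. The four stages are replaced by the short argument that follows this lemma. The idea of expanding Haar integrals along paths by iterating exact linear relations is due to Collins and Matsumoto \cite{CM}, after Weingarten \cite{W}; see Chatterjee \cite{C} for loop equations. The point here is that a single path suffices, and that it is either negligible or one of the paths in the definition of freeness.

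As in \cite{BB}, we deduce (i) from invariance and (ii) by comparison with (i). The counting of components in Lemma \ref{le:count} is also taken from that work. The cumulant expansion is standard for Wigner matrices, see \cite[Chapter 4]{MS}. The Cauchy-Schwarz step replaces the decomposition by coincidences of indices and the Moebius inversion of \cite[Section 4.7]{BB}. No result of \cite{BB} is assumed below.

\subsection{Organisation of the paper}

Section \ref{sec:def} recalls the definition of freeness. Section \ref{sec:proofs} contains the proofs, first for invariant families and then for Wigner tensors. It ends with two remarks on the statement.

\section{Freeness for maps of tensors}\label{sec:def}

\subsection{Switches and substitutions}

A {\em switch} takes two edges of a trace map and pairs their four half-edges in another way. It is {\em disconnecting} if it increases $\gamma$. A trace map is {\em minimal} if it admits no disconnecting switch.

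\begin{lemma}\label{le:count}
(a) A switch increases $\gamma$ by at most one. The two edges of a disconnecting switch lie in the same component.

(b) Replace a set of vertices, which meets $r\geq1$ components, by a map with $g$ components whose boundary takes over the half-edges of these vertices. Then $\gamma$ increases by at most $g-r\leq g-1$.
\end{lemma}

\begin{proof}
The components not touched by the operation are unchanged. After the operation, each of the others contains one of the two new edges in case (a), and one of the $g$ inserted components in case (b).
\end{proof}

A {\em polynomial} in a family $\cA$ is a fixed linear combination of tensors $N^{1-\gamma(\NN)}Z_\NN(x)$, where the maps $\NN$ have boundaries of the same size $q\geq1$ and labels in $\cA\cup\{I_N\}$. These are the elements of the bundle $\langle\cA\rangle$ of \cite{BB}, including the identities $N^{1-t}I_N^{\otimes t}$.\footnote{The factor $N^{1-\gamma(\NN)}$ is $1$ for connected maps. For disconnected maps, \cite{BB} displays it only in the identities, but it is needed for the stability of (A1) under polynomials, which is used there. Without it, $Na$ would be a polynomial in the vector $a=(1,\ldots,1)$, and the edge joining $Na$ to a Gaussian vector would contradict (i).} Vertices labelled $I_N$ can be erased from a trace map, a component made only of them having value $1$. Hence Lemma \ref{le:count}(b) gives the following substitution rule.
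\begin{enumerate}
\item[(S)] A trace map labelled by polynomials in $\cA$ is a linear combination, with bounded deterministic coefficients, of a fixed finite list of trace maps labelled in $\cA$.
\end{enumerate}

\subsection{Definition of asymptotic freeness}

Let $\MM$ be a trace map in which each vertex $v$ has a color $c(v)\in\cC$. An edge is {\em chromatic} if its ends have different colors. A switch is {\em chromatic} if it is applied to two chromatic edges which have a color in common. Following \cite[Section 2.5]{BB}, consider the maps $\widehat\MM$ such that:
\begin{enumerate}
\item[(P1)] every non-monochromatic component of $\widehat\MM$ is minimal;
\item[(P2)] $\widehat\MM$ is reached from $\MM$ by a possibly empty chain of disconnecting chromatic switches, along which no earlier map satisfies (P1).
\end{enumerate}
A labelled component is {\em centered} if its value tends to $0$ in probability. (Centering in expectation is discussed in Subsection \ref{subsec:rk}.)

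\begin{definition}[{\cite[Sections 2.5 and 2.8]{BB}}]\label{def:free}
The families $(\cA_c)_{c\in\cC}$ are {\em asymptotically free in probability} if the following holds for every colored trace map $\MM$ in which each label $x_v$ is a polynomial in $\cA_{c(v)}$. If every $\widehat\MM$ satisfying (P1)-(P2) has a minimal non-monochromatic component or a centered monochromatic component, then $\MM(x)\to0$ in probability.
\end{definition}

We say that a map is {\em split} if it has no chromatic edge. A {\em resolution} of $\MM$ is a split map reached from $\MM$ by a possibly empty chain of disconnecting chromatic switches. A resolution clearly satisfies (P1). It also satisfies (P2), because a map which admits a disconnecting chromatic switch has a component that is neither monochromatic nor minimal. So the hypothesis of Definition \ref{def:free} implies:
\begin{enumerate}
\item[(R)] Every resolution of $\MM$ has a centered component.
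\end{enumerate}
This is all that we shall use.

\section{Asymptotic freeness for random tensors}\label{sec:proofs}

\subsection{A second moment inequality: proof of Theorem \ref{th:inv}}

Let $\MM$ be a colored trace map with deterministic labels $x$. Let $(O_c)_{c\in\cC}$ be independent Haar matrices on $\mathrm O(N)$, and rotate each color separately:
$$
y_v=x_v\cdot O_{c(v)}^{\#}.
$$
Let $R(x)$ be the maximum of $|\NN(x)|$ over the resolutions $\NN$ of $\MM$. Let $K(x)$ be the maximum of $|\NN(x,\bar x)|$ over all split trace maps $\NN$ on the vertices of $\MM\sqcup\MM$, where the second copy has the same colors and the conjugate labels. A maximum over the empty set is $0$.

\begin{proposition}\label{prop:main}
There is a constant $C$, depending only on $\MM$, such that for all $N\geq C$ and all $x$,
$$
\dE|\MM(y)|^2\leq C\Big(R(x)^2+\frac{K(x)}{N}\Big).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:inv}]
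Since rotations are real, we may add to each family its conjugate. Let $0\in\cC$ be a color such that all the other families are invariant. Label a colored trace map $\MM$ by polynomials $x_v$ in $\cA_{c(v)}$, and take $(O_c)$ independent of the families. By \eqref{eq:equiv}, $\MM(y)$ is the value of $\MM$ computed from the families $\cA_c\cdot(O_0^\intercal O_c)^{\#}$. Given $(O_c)$, these have the same joint law as the families $\cA_c$. So $\MM(y)$ and $\MM(x)$ have the same law. Conditioning on $x$, we get from Proposition \ref{prop:main} and Markov's inequality that, for $\lambda>0$ and $N\geq C$,
$$
\dP(|\MM(x)|>\lambda)\leq\dE\min\Big\{1,\ \frac{C}{\lambda^2}\Big(R(x)^2+\frac{K(x)}N\Big)\Big\}.
$$
The value of a split map is a product of values of monochromatic maps, and these are bounded in probability by tightness and (S). Thus $R(x)$ and $K(x)$ are bounded in probability, and so is $\MM(x)$. This shows that the union is tight. If (R) holds, then $R(x)\to0$ in probability, and so does $\MM(x)$.
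\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, (iii) and (iv)]
Let $O\in\mathrm O(N)$. For either group, $OUO^\intercal$ and $OU$ have the law of $U$. Hence $\{U,U^*\}$ and $\cA_2\cdot U^{\#}$ are invariant. A connected trace map in $U$, $U^*$ and their conjugates is the normalized trace of a unitary matrix, so $\{U,U^*\}$ is tight. Theorem \ref{th:inv} gives (iii), and shows that $\cA_0\cup\{U,U^*\}$ is tight. The elements of $\cA_2\cdot U^{\#}$ are polynomials in this union, so $\cA_2\cdot U^{\#}$ is tight by (S). A second application of Theorem \ref{th:inv} gives (iv).
\end{proof}

\subsection{A maximum principle: proof of Proposition \ref{prop:main}}

We fix the vertices, colors and labels, and let the edges vary. If $h$ is the number of half-edges, this gives at most $h!$ trace maps $\NN$. For each of them, set $\psi(\NN)=\dE Z_\NN(y)$. If $\NN$ is split, then $\psi(\NN)=Z_\NN(x)$, by \eqref{eq:equiv} applied to each component. The other maps satisfy the following form of the Schwinger-Dyson equation, compare \cite[Section 4.5]{BB}.

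\begin{lemma}[Loop identity]\label{le:loop}
Let $\{f_s,g_s\}$, $1\leq s\leq k$, be the chromatic edges of $\NN$ with an end of a given color $c$, the half-edge $f_s$ being at that end. If $k\geq1$, then
$$
(N-1)\,\psi(\NN)=\sum_{s=2}^k\big(\psi(\NN_s^+)-\psi(\NN_s^-)\big).
$$
Here the edges $\{f_1,g_1\},\{f_s,g_s\}$ are switched to $\{f_1,f_s\},\{g_1,g_s\}$ in $\NN^+_s$, and to $\{f_1,g_s\},\{f_s,g_1\}$ in $\NN_s^-$.
\end{lemma}

\begin{proof}
Cut these $k$ edges. The vertices of color $c$ contract to a random tensor of order $k$, and the other vertices contract to a second one, independent of the first. If $T$ and $S$ are their respective expectations, then $\psi(\NN)=\sum_iS_iT_i$. By \eqref{eq:equiv} and the invariance of the Haar measure, $T\cdot O^{\#}=T$ for all $O\in\mathrm O(N)$. Take $O=\exp(\theta(e_ae_b^\intercal-e_be_a^\intercal))$ and differentiate at $\theta=0$. For all $a,b\in[N]$ and $j\in[N]^k$, we find
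$$
\sum_{s=1}^k\big(\delta_{j_s,a}\,T_{j[s\to b]}-\delta_{j_s,b}\,T_{j[s\to a]}\big)=0,
$$
where $j[s\to b]$ is $j$ with its $s$-th coordinate replaced by $b$. Given $i\in[N]^k$, choose $a=i_1$ and $j=i[1\to b]$, and sum over $b$. The term $s=1$ contributes $(1-N)T_i$, so
$$
(N-1)\,T_i=\sum_{s=2}^k\Big(\delta_{i_1,i_s}\sum_bT_{i[1\to b,\,s\to b]}-T_{i[1\to i_s,\,s\to i_1]}\Big).
$$
Multiply by $S_i$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $N>2h$. The right-hand side in Lemma \ref{le:loop} has at most $h$ terms. Hence, if $\NN$ is not split and $\psi(\NN)\neq0$, some chromatic switch leads to a map $\NN'$ with
$$
|\psi(\NN')|\geq\frac{N}{2h}\,|\psi(\NN)|>|\psi(\NN)|.
$$
Suppose that $\psi(\MM)\neq0$, and repeat this step starting from $\MM$. Since $|\psi|$ increases strictly, no map is visited twice. So after $t\leq h!$ steps we arrive at a split map $\NN$, and
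$$
|\dE\,\MM(y)|=N^{-\gamma(\MM)}|\psi(\MM)|\leq(2h)^t\,N^{\gamma(\NN)-\gamma(\MM)-t}\,|\NN(x)|.
$$
By Lemma \ref{le:count}(a), there are two cases. Either all $t$ switches are disconnecting, so that $\NN$ is a resolution of $\MM$ and the exponent of $N$ is $0$, or this exponent is at most $-1$. Therefore
\begin{equation}\label{eq:first}
|\dE\,\MM(y)|\leq(2h)^{h!}\Big(R(x)+\frac1N\max_{\NN\text{ split}}|\NN(x)|\Big),
\end{equation}
and this is trivially true when $\psi(\MM)=0$.

Now apply \eqref{eq:first} to $\MM\sqcup\MM$ with the labels $(x,\bar x)$, for $N>4h$. Since the $O_c$ are real, the left-hand side becomes $\dE|\MM(y)|^2$. A disconnecting switch acts within one component, so a resolution of $\MM\sqcup\MM$ is a disjoint union of two resolutions of $\MM$. Its value has modulus at most $R(x)^2$.
\end{proof}

\subsection{Wigner tensors: end of the proof of Theorem \ref{th:main}}

Let $W=(W_1,\ldots,W_n)$ be independent Wigner tensors, and let $G=(G_1,\ldots,G_n)$ be independent Gaussian Wigner tensors of the same orders. Theorem \ref{th:main} only requires $n=1$.

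\begin{proposition}\label{prop:wigner}
Assume (A2), and that each $W_a$ is Gaussian or of order at least $2$. Then, for every trace map $\MM$ with labels in $\cA_0$ and $W$,
$$
\dE\,\MM(\cA_0,G)=O(1)\qquad\text{and}\qquad\dE\,\MM(\cA_0,W)=\dE\,\MM(\cA_0,G)+O(N^{-1/2}).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}, (i) and (ii)]
The covariance \eqref{eq:cov} is a sum of products of Kronecker symbols pairing the indices, so it is fixed by rotations. Thus a Gaussian Wigner tensor is invariant. It is tight by Proposition \ref{prop:wigner}, applied to $\MM\sqcup\MM$ with an empty deterministic family. So (i) follows from Theorem \ref{th:inv}.

For (ii), take a trace map labelled by polynomials. Let $Y$ and $Y'$ be its values for $W$ and for $G$. By (S) and Proposition \ref{prop:wigner}, applied to disjoint unions of the map and its conjugate, $Y$ and $Y'$ have bounded fourth moments, and $\dE|Y|^2-\dE|Y'|^2\to0$. Under a fourth moment bound, convergence in probability and in $L^2$ are equivalent. Hence $Y\to0$ in probability if and only if $Y'\to0$ in probability. The hypothesis and the conclusion of Definition \ref{def:free} involve only statements of this form, so (ii) follows from (i).
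\end{proof}

\subsection{Proof of Proposition \ref{prop:wigner} and Corollary \ref{cor:wigner}}

Let $D_l=\sum_ie_i^{\otimes l}$ and $\cD=\{D_l:l\geq 2\text{ even}\}$. Under (A2),
\begin{equation}\label{eq:A2}
\text{each trace map with labels in }\cA_0\cup\cD\text{ is }O(1).
\end{equation}
Indeed, a maximal connected set of vertices labelled in $\cD$ forces all its edges to carry the same index, and an even number of edges leave it. So it is either a component of value $1$, or it acts as a hyper-edge of size at least two.

Consider an even number $l$ of vertices of degree $p$, with a chosen ordering of the half-edges at each of them. To {\em glue} these vertices is to replace them by $p$ vertices labelled $D_l$, the $s$-th of which receives all the $s$-th half-edges. By Lemma \ref{le:count}(b), gluing increases $\gamma$ by at most $p-1$.

\begin{proof}[Proof of Proposition \ref{prop:wigner}]
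We allow $\MM$ to have labels in $\cD$ too. Let $V$ be the set of vertices labelled by Wigner tensors, and write the label of $v\in V$ as $N^{-(p_v-1)/2}X^v$. For $j=(j_v)_{v\in V}$ with $j_v\in[N]^{p_v}$, let $F(j)$ be the value of $Z_\MM$ when each $v\in V$ is labelled instead by the basis tensor of index $j_v$. The classical moment-cumulant formula gives $\dE\,\MM(\cA_0,W)=\sum_P\MM_P$, where $P$ runs over the partitions of $V$ and
$$
\MM_P=N^{-\gamma(\MM)-\sum_{v\in V}(p_v-1)/2}\sum_jF(j)\prod_{b\in P}\kappa\big(X^v_{j_v}:v\in b\big).
$$
The joint cumulants $\kappa$ are $O(1)$ by (X1). Since the entries are centered and independent, the cumulant of a block $b$ vanishes unless $|b|\geq2$, all $v\in b$ carry the same tensor, and the indices $j_v$, $v\in b$, are permutations of one another. We keep only the partitions whose blocks satisfy the first two conditions, and write $p_b$ for the order of the tensor carried by $b$.

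\smallskip
\emph{Step 1: blocks of size two.} Let $b\in P$ be a pair and $p=p_b$. By \eqref{eq:cov},
\begin{equation}\label{eq:pair}
\MM_P=\frac1{(p-1)!}\sum_{\sigma\in\mathrm S_p}N^{\gamma(\MM^\sigma)-\gamma(\MM)-(p-1)}\,\MM^\sigma_{P\setminus\{b\}},
\end{equation}
where $\MM^\sigma$ is obtained by gluing the two vertices of $b$ according to $\sigma$. The exponents of $N$ are at most $0$. Remove all the pairs of $P$ in this way. If $P$ is a pairing, we get $\MM_P=O(1)$ from \eqref{eq:A2}. The terms indexed by pairings are the same for $W$ and $G$, and for $G$ all other terms vanish. This proves the first claim. It also reduces the second to showing that $\MM_P=O(N^{-1/2})$ when $P$ is non-empty and all its blocks satisfy $|b|\geq3$.

\smallskip
\emph{Step 2: larger blocks.} We may assume that $p_b\geq2$ for all $b$, since otherwise a Gaussian cumulant of order at least three makes $\MM_P$ vanish. By \eqref{eq:A2}, the components which do not meet $V$ contribute a bounded factor. So we may also assume that each of the $\gamma=\gamma(\MM)\geq1$ components meets $V$.

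Every $j$ which contributes to $\MM_P$ is of the form $j_v=(i^b)_{\sigma_v}$ for $v\in b$, with indices $i^b\in[N]^{p_b}$ and permutations $\sigma_v\in \mathrm S_{p_b}$. Fix one of the finitely many choices of $\sigma=(\sigma_v)_{v\in V}$, and write $F(j)=F_\sigma(i)$ with $i=(i^b)_{b\in P}$. Then
$$
\sum_i|F_\sigma(i)|^2=Z_\NN,
$$
where $\NN$ is obtained from $\MM$ and a conjugate copy of $\MM$ by gluing, for each $b$, the $2|b|$ vertices of $b$ and of its copy according to $\sigma$. The labels of $\NN$ are in $\cA_0\cup\cD$. To count its components, first merge each of these groups of $2|b|$ vertices into one vertex. This joins every component to its copy, and so leaves at most $\gamma$ components. Then replace each merged vertex by $p_b$ vertices. By Lemma \ref{le:count}(b), $\gamma(\NN)\leq\gamma+\sum_b(p_b-1)$. The Cauchy-Schwarz inequality and \eqref{eq:A2} now give
$$
\sum_i|F_\sigma(i)|\leq N^{\sum_bp_b/2}\,Z_\NN^{1/2}=O\big(N^{\gamma/2+\sum_b(2p_b-1)/2}\big).
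$$
Hence $\MM_P=O(N^{-\beta/2})$, where
$$
\beta=\gamma+\sum_{b\in P}\Big((|b|-2)(p_b-1)-1\Big).
$$
Since $|b|\geq3$ and $p_b\geq2$, we have $\beta\geq\gamma\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wigner}]
By Theorem \ref{th:inv}, $G_1,\ldots,G_n$ are asymptotically free in probability. As in the proof of (ii), it suffices to check that $\dE\,\MM(W)-\dE\,\MM(G)\to0$ for every trace map $\MM$. If all orders are at least $2$, this is Proposition \ref{prop:wigner}.

Otherwise, condition on the family $\cV$ of those $W_a$ which are vectors, and run the preceding proof with $\cA_0=\cV$. Assumption (A2) served only to bound finitely many trace maps with labels in $\cV\cup\cD$. A connected map of this kind is an average $\frac1N\sum_i\prod_s(W_{a_s})_i$, so all its moments are bounded by (X1). The terms not indexed by pairings therefore have expectation $O(N^{-1/2})$. By \eqref{eq:pair}, the other terms are linear combinations of products of the quantities $\frac1N\sum_i(W_a)_i(W_{a'})_i$, where $W_a,W_{a'}\in\cV$. The coefficients are bounded and do not depend on the laws of the entries. Whatever these laws are, the quantities converge to $\delta_{a,a'}$ in probability and have bounded moments. The claim follows.
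\end{proof}

\subsection{Two remarks on the statement}\label{subsec:rk}

Neither remark is used in the proofs above.

\paragraph{The assumptions in (ii).} Let $p$ be odd. Take the entries of $X$ to be independent copies of one bounded centered variable with non-zero third moment, multiplied by the positive constants required by \eqref{eq:cov}. Set $a=\sqrt N e_1$ and $T=\sum_{j\geq2}e_j^{\otimes3}$. Attach each leg of $T$ to its own copy of $W$, and attach the $p-1$ other legs of each $W$ to copies of $a$. The value of this map is
$$
\frac1N\sum_{j\geq2}X_{j,1,\ldots,1}^3,
$$
which has a non-zero limit in probability. The map has $3p$ chromatic edges, an odd number. With two colors, a chromatic switch lowers this number by $0$ or $2$. So every $\widehat\MM$ satisfying (P1)-(P2) has a minimal non-monochromatic component, and asymptotic freeness fails.

For $p=1$, only the family $\{T\}$ is involved. It satisfies (A2), since its connected hyper-maps all equal $1-1/N$. Hence (ii) is false for $p=1$. For odd $p\geq3$, the family $\{T,a\}$ satisfies (A1), since its connected trace maps equal $1-1/N$, $1$ or $0$. Hence (A2) cannot be replaced by (A1) in (ii), even for bounded entries. This bears on the extension suggested in \cite{BB} after their Theorem 1.

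\paragraph{Centering in expectation.} One may prefer to call a component centered when its expectation tends to $0$. Theorem \ref{th:main} holds with this convention too. By (S), it is enough to see that in each model a monochromatic trace map minus its expectation tends to $0$ in probability.

For $W$, expand $\dE(\MM\sqcup\MM)(W)$ as in the proof of Proposition \ref{prop:wigner}. A pair with one vertex in each copy meets two components. If it is removed first, the exponents in \eqref{eq:pair} are at most $-1$, by Lemma \ref{le:count}(b). The other pairings sum to $(\dE\,\MM(G))^2$. So the variance of $\MM(W)$ tends to $0$.

A Haar matrix $U$ can be realized as a product of $N$ independent orthogonal or unitary matrices, each differing from $I_N$ by rank at most two \cite{DS}. Resampling one factor changes a trace map in $\{U,U^*\}$ by $O(1/N)$, so its variance is $O(1/N)$ by the Efron-Stein inequality.

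Finally, the trace maps of $\cA_2\cdot U^{\#}$ are deterministic in the orthogonal case. In the unitary case, $e^{\mathrm i\theta}U$ has the law of $U$. So these maps have mean zero, and so does any cycle labelled by $U$ alone. View one of them as a map in $\cA_0$ and $U$. Each of its resolutions contains such a cycle, which is centered by the previous paragraph. By (iii), the map tends to $0$ in probability.

\end{document}
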